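\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\artanh}{artanh}
\begin{document}
\title[Askey's convexity conjecture]
{A short proof of Askey's convexity conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $j_{\alpha,2}$ denote the second positive zero of the Bessel
function $J_\alpha$. For $-1<\alpha\leq1/2$, the equation
$$
\int_0^{j_{\alpha,2}}u^{-b}J_\alpha(u)\,du=0
$$
has a single root $b=\beta(\alpha)<\alpha+1$. Askey conjectured in 1993
that $\beta$ is convex, and Castillo and Yakubovich recently proved
$\beta''>0$ with the help of computer algebra. We give a short proof
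of their theorem that can be checked by hand. Weber's integral turns
the equation into an explicit relation between gamma functions and
the zero, up to two factors close to one. Differentiating this
relation along the curve reduces the sign of $\beta''$ to three
inequalities for cubic polynomials in one variable.
\end{abstract}
\maketitle

\section{Introduction}

One of the questions in Askey's 1993 collection of problems
\cite{Askey} concerns the pairs $(\alpha,b)$ for which
$\int_0^y u^{-b}J_\alpha(u)\,du\geq0$ for all $y>0$. When
$-1<\alpha\leq1/2$, results of Makai \cite{Makai} and of Askey and
Steinig \cite{AS} identify these pairs by the condition
$\beta(\alpha)\leq b<\alpha+1$, where $\beta(\alpha)$ is the root of
\begin{equation}\label{eq:def}
\int_0^{j_{\alpha,2}}u^{-b}J_\alpha(u)\,du=0
\end{equation}
and $j_{\alpha,n}$ is the $n$th positive zero of $J_\alpha$. Askey
conjectured that $\beta$, completed by $\beta(-1)=0$, is convex on
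$[-1,1/2]$.

Cho, Chung, and Yun \cite[Corollary~5.1]{CCY} placed the graph of
$\beta$ in a triangle:
$$
\max\{-\alpha-1,-1/2\}<\beta(\alpha)\leq-(\alpha+1)/3,
\quad -1<\alpha<1/2.
$$
The conjecture was settled in 2026 by Castillo and Yakubovich
\cite{CY}, to whom the theorem below is due. They express the slope as
an average with infinitely many positive weights, and control these
weights using the triangle and a theorem on the zeros of ${}_1F_2$.
Their proof ends with eight rational inequalities in two variables,
established by a program that checks the signs of 643 Bernstein
coefficients and 94 further rational numbers. The proof given here
uses none of these results and needs no computer.

\begin{theorem}\label{thm:main}
For each $\alpha\in(-1,1/2]$, equation \eqref{eq:def}, with the
integral improper at zero, has exactly one real solution
$b=\beta(\alpha)<\alpha+1$. The function $\beta$ is real analytic on
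$(-1,1/2)$ and continues analytically past $1/2$. Moreover,
$$
\beta(1/2)=-\frac12,\qquad \beta''(\alpha)>0\quad(-1<\alpha\leq1/2),
$$
where $\beta''(1/2)$ refers to the continuation and so equals the left
second derivative. With $\beta(-1)=0$, the function $\beta$ is
continuous and strictly convex on $[-1,1/2]$.
\end{theorem}

The idea is to write \eqref{eq:def} as an equality between the
integrals over $(0,\infty)$ and over $(j_{\alpha,2},\infty)$. The first
is a quotient of gamma functions. The second is elementary up to two
factors close to one, for which rough estimates suffice. After taking
logarithms, we show that the curvature has the right sign wherever the
slope obeys two simple bounds. That sign in turn preserves the bounds
as $\alpha$ decreases from $1/2$.

Section~\ref{sec:equation} transforms the equation, and
Section~\ref{sec:curvature} deduces Theorem~\ref{thm:main} from
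estimates proved in Sections~\ref{sec:zero}--\ref{sec:cubics}. The
tools are classical: Weber's integral, Lommel's function, and Watson's
formula for the motion of a zero \cite{Watson}. The concavity of the
zero, which we reprove, is due to Elbert \cite{Elbert}. From \cite{CY}
we take the variables $t$ and $q$, the use of a single sign change for
uniqueness, and the device of bounding the logarithmic derivative of
the zero by concavity and endpoint values. All terminating decimals
are exact rational numbers.

Like \cite{CY}, this paper does not address the related positivity
problem for sums of Jacobi polynomials \cite{Gasper}.

\section{The defining equation and a Lommel function}\label{sec:equation}

Write $t=\alpha+1>0$ and $x=x(t)=j_{\alpha,2}$. This zero is simple, so
$x$ is analytic in $t$, and $J_\alpha'(x)>0$. The recurrences for
Bessel functions give
\begin{equation}\label{eq:signs}
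J_{\alpha+1}(x)=-J_\alpha'(x)<0,\qquad
J_{\alpha+2}(x)=\frac{2t}xJ_{\alpha+1}(x)<0.
\end{equation}
For $\mu>-t$, let $G(t,\mu)=\int_0^xu^\mu J_\alpha(u)\,du$.

\begin{lemma}[The root]\label{lem:root}
For every $t>0$, the function $G(t,\cdot)$ has exactly one zero
$\mu(t)$. It is analytic in $t$ and satisfies $|\mu(t)|<t$,
$G_\mu(t,\mu(t))<0$, and $\mu(3/2)=1/2$.
\end{lemma}

\begin{proof}
Termwise integration of the Bessel series shows that $G$ is analytic
and tends to $+\infty$ as $\mu\downarrow-t$. Also
$G(t,t)=x^tJ_{\alpha+1}(x)<0$. At any zero of $G$,
$$
G_\mu=\int_0^xu^\mu J_\alpha(u)\log(u/j_{\alpha,1})\,du<0,
$$
because the last two factors have opposite signs. Hence there is
exactly one zero, it lies in $(-t,t)$, and the implicit function
theorem makes it analytic. For $t=3/2$ we have $x=2\pi$ and
$u^{1/2}J_{1/2}(u)=\sqrt{2/\pi}\,\sin u$.
\end{proof}

Let $A,B,T$ be independent gamma variables of shapes $a,q,1$, where
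shape $a>0$ means density $y^{a-1}e^{-y}/\Gamma(a)$. The function
$$
S(a,q,z)=\E(1+zTB)^{-a}
$$
is positive and analytic for all real $a$ and all $q,z>0$. When $a>0$,
\begin{equation}\label{eq:S}
S=\E e^{-zTAB}=\E\frac1{1+zAB}.
\end{equation}
We write $\vartheta=z\,\partial/\partial z$. Unless they are declared
independent, the arguments of $S$ will be
$$
a=1-\frac{t+\mu}2,\qquad q=\frac{t-\mu}2,\qquad z=\frac4{x^2}.
$$
Finally, put $N=N(t)=2/\{\pi xJ_\alpha'(x)^2\}$.

\begin{proposition}\label{prop:theta}
For $|\mu|<t$ we have
$G=2^\mu\Gamma(1-a)(1-e^\Theta)/\Gamma(q)$, where
\begin{equation}\label{eq:theta}
\Theta(t,\mu)=\log\frac{\Gamma(q)}{\Gamma(1-a)}
+\Bigl(\mu-\frac12\Bigr)\log\frac x2-\frac12\log(\pi N)+\log S.
\end{equation}
In particular, $\Theta=0$ and $\Theta_\mu>0$ on the curve
$\mu=\mu(t)$.
\end{proposition}

\begin{proof}
By analyticity we may assume $t<3/2$ and $\mu<1/2$, so that $a>0$.
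Integration by parts against the gamma density gives
$(\vartheta+a)\E\phi(zA)=\E[A\phi(zA)]$. Applying this to both
variables in \eqref{eq:S}, we get
$z(\vartheta+a)(\vartheta+q)S=1-S$. Since $2a=1-\mu-\alpha$ and
$2q=1-\mu+\alpha$, this says that $\Lambda(u)=u^{\mu-1}S(a,q,4/u^2)$
solves Lommel's equation
$$
u^2\Lambda''+u\Lambda'+(u^2-\alpha^2)\Lambda=u^{\mu+1}.
$$
Therefore $u(J_\alpha\Lambda'-J_\alpha'\Lambda)$ is a primitive of
$u^\mu J_\alpha$. It is $O(u^{\mu-1/2})$ at infinity, so
$$
\int_x^\infty u^\mu J_\alpha(u)\,du=x^\mu J_\alpha'(x)S.
$$
Subtract this from Weber's integral \cite[(10.22.43)]{DLMF},
$$
\int_0^\infty u^\mu J_\alpha(u)\,du=2^\mu\frac{\Gamma(1-a)}{\Gamma(q)},
\quad -t<\mu<\frac12,
$$
and use $J_\alpha'(x)=(\pi Nx/2)^{-1/2}$. The last assertion follows
from Lemma~\ref{lem:root}.
\end{proof}

Let $\psi=\Gamma'/\Gamma$, $P(t)=\psi(1+t/2)$, and $y_j=\mu/(t+2j)$.
The Weierstrass product for $\Gamma$ and the series for $\psi$ give
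$\log\{\Gamma(q)/\Gamma(1-a)\}=W-\mu P$, with
$$
W=2\artanh y_0+2\sum_{j=1}^\infty(\artanh y_j-y_j).
$$
We thus obtain the decomposition
\begin{equation}\label{eq:split}
\Theta=W+M-\frac12\log(\pi N)+\log S,\qquad
M=\Bigl(\mu-\frac12\Bigr)\log\frac x2-\mu P.
\end{equation}

\section{The curvature argument}\label{sec:curvature}

Our goal is $\mu''(t)<0$ for $0<t\leq3/2$. On this interval we use the
notation
$$
v=\frac1{t+2}\in\Bigl[\frac27,\frac12\Bigr),\qquad k=\frac{x'}x,\qquad
\nu=\frac{N'}N,\qquad L=\log\frac x2-P.
$$
Note that $tv=1-2v$. Propositions~\ref{prop:zero}--\ref{prop:N} give
the following bounds, none of which involves the curve:
\begin{gather}
x''<0,\quad z<0.28,\quad z\leq\tfrac54v^2,\quad
v-\tfrac35v^2\leq k\leq v,\quad tk\leq\tfrac25,\label{eq:zero}\\
L\geq0.45+1.54v,\quad P'\leq v+v^2+\tfrac23v^3,\quad
-P''\geq v^2+2v^3,\label{eq:psi}\\
\nu<0.07,\quad \nu(3/2)>0,\quad
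\tfrac7{10}\nu+\tfrac t2\nu'<0.04.\label{eq:N}
\end{gather}

\subsection{Differentiating along the tangent}

At a point $(t,\mu(t))$ of the curve, set
$$
\tau=\frac\mu t,\qquad p=\mu'(t),\qquad d=\tau-p,\qquad r=\frac{1+p}2.
$$
Let $D=\partial_t+p\,\partial_\mu$, with $p$ held constant, and let
$\LL=\frac75D+tD^2$. Differentiating $\Theta(t,\mu(t))=0$ twice gives
\begin{equation}\label{eq:derivatives}
D\Theta=0,\qquad -t\,\Theta_\mu\,\mu''(t)=\LL\Theta.
\end{equation}
Any coefficient could replace $7/5$ here. We choose it smaller than
$2$ so that $\LL W$ contains a positive multiple of $d/t$, which will
compensate for our not knowing the slope.

Call $t\in(0,3/2]$ \emph{admissible} if $1/4\leq\mu'\leq\tau$
throughout $[t,3/2]$. Since $\tau'=-d/t$ and $\mu(3/2)=1/2$, at an
admissible point we have $d\geq0$ and
\begin{equation}\label{eq:region}
\frac13\leq\tau<1,\quad \frac12-\mu\geq\frac14\Bigl(\frac32-t\Bigr),\quad
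0<q\leq\frac t3,\quad 0\leq a\leq1-\frac{2t}3.
\end{equation}
In particular $1/2<r<1$.

\subsection{Estimating the terms}

Put $\varepsilon=(\frac12-\mu)\,t|x''|/x$, a quantity that will cancel,
and define
$$
m(v)=0.21-0.348v-\tfrac{61}{45}v^2+\tfrac{188}{45}v^3,\qquad
c(v)=0.63-1.044v+\tfrac{76}{15}v^2+\tfrac83v^3.
$$

\begin{lemma}[The explicit terms]\label{lem:explicit}
At an admissible point,
$$
\LL W\geq\frac{27d}{20t},\qquad \LL M\geq m(v)-c(v)d+\varepsilon.
$$
If also $d=0$, then $DW\geq0$ and
$DM\geq0.15-0.32v+\frac49(v^2+v^3)$.
\end{lemma}

\begin{proof}
We have $Dy_j=(p-y_j)/(t+2j)$ and $D^2y_j=-2Dy_j/(t+2j)$. Each summand
of $W$ has the form $\phi(y_j)$ with $\phi$ increasing and convex on
$[0,1)$, so
$$
\LL\phi(y_j)\geq\phi'(y_j)\Bigl(\frac75-\frac{2t}{t+2j}\Bigr)
\frac{p-y_j}{t+2j}.
$$
For $j\geq1$ all factors are nonnegative, since $y_j<1/4\leq p$ and
$2t/(t+2)\leq6/7$. For $j=0$ the right side is
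$\frac2{1-\tau^2}\cdot\frac{3d}{5t}\geq\frac{27d}{20t}$. If $d=0$, then
$Dy_j\geq0$ for every $j$, and so $DW\geq0$.

Using $k'=x''/x-k^2$, we find
\begin{align*}
DM&=pL-\mu P'-(\tfrac12-\mu)k,\\
\LL M&=p\{\tfrac75L-2t(P'-k)\}-\mu\{\tfrac75P'+tP''\}
-(\tfrac12-\mu)(\tfrac75k-tk^2)+\varepsilon.
\end{align*}
The factors $p$, $\mu$, and $\frac12-\mu$ are nonnegative, so we may
insert \eqref{eq:zero} and \eqref{eq:psi}. The first brace is at least
$$
\tfrac75(0.45+1.54v)-2t(\tfrac85v^2+\tfrac23v^3)=c(v).
$$
Since $\frac75k-tk^2$ increases for $k\leq v$, it is at most
$\frac75v-tv^2=\frac25v+2v^2$. With $p=\tau-d$ and $\mu=\tau t$, this
gives
$$
\LL M\geq\tau\{c(v)-\tfrac75t(v^2+\tfrac23v^3)+2t^2v^3\}
-\tfrac15v-v^2-c(v)d+\varepsilon.
$$
The brace equals $0.63-0.444v-\frac{16}{15}v^2+\frac{188}{15}v^3>0$.
Replacing $\tau$ by $1/3$ yields the stated bound. For $d=0$, the same
substitutions give
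$$
DM\geq\tau(0.45+0.54v+\tfrac43v^2+\tfrac43v^3)-\tfrac12v,
$$
and we again use $\tau\geq1/3$.
\end{proof}

\begin{lemma}[The Lommel factor]\label{lem:lommel}
At an admissible point,
\begin{align*}
-D\log S&\leq\tfrac17v(7v-2)(1+\tfrac32d),\\
-\LL\log S&\leq\tfrac15v(7v-2)(1+\tfrac32d)+\varepsilon+0.006.
\end{align*}
\end{lemma}

\begin{proof}
Let $V=1-S$. We use the bounds of Proposition~\ref{prop:V} for $V$ and
its derivatives. By \eqref{eq:zero} and \eqref{eq:region},
$$
az\leq\tfrac5{12}v(7v-2),\qquad
V\leq aqz\leq\tfrac5{36}(1-2v)(7v-2)\leq\tfrac5{224}<\tfrac1{40}.
$$
Thus $1/S\leq40/39$. As $1-r\leq1/3+d/2$, it follows that
\begin{equation}\label{eq:az}
(1-r)az/S\leq\tfrac17v(7v-2)(1+\tfrac32d).
\end{equation}
Since $Da=-r$, $Dq=1-r$, and $D\log z=-2k$,
$$
DV=-rV_a+(1-r)V_q-2k\,\vartheta V.
$$
Hence $DV\leq(1-r)az\leq z/2$, which with \eqref{eq:az} proves the
first assertion. Also $-DV\leq q(1+a)z\leq z/2$, by \eqref{eq:region}
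and $2k\leq1$. Consequently,
\begin{equation}\label{eq:square}
\frac{t(DV)^2}{S^2}\leq\frac{25}{64}\Bigl(\frac{40}{39}\Bigr)^2v^3(1-2v)
<0.006,
\end{equation}
because $v^3(1-2v)\leq27/2048$.

Differentiate again and discard the terms in $V_{aa}$ and $V_{qq}$,
which are nonpositive:
\begin{align*}
\LL V\leq{}&r\{4tk\,\vartheta V_a-\tfrac75V_a-2t(1-r)V_{aq}\}
+(1-r)\{\tfrac75V_q-4tk\,\vartheta V_q\}\\
&+k\{4tk\,\vartheta^2V+(2tk-\tfrac{14}5)\vartheta V\}
+2t\frac{|x''|}x\vartheta V.
\end{align*}
By \eqref{eq:region},
$(a+\frac12)(q+\frac12)\leq\frac34+\frac t6-\frac{2t^2}9\leq\frac{25}{32}$.
Since $z<0.28$, we obtain $V_{aq}\geq z/8$. Moreover, $t(1-r)\geq q$
because $d\geq0$. Using $tk\leq2/5$, we see that the three braces are
at most
$$
\tfrac15qz-\tfrac14qz\leq0,\qquad \tfrac75az,\qquad
(6tk-\tfrac{14}5)\vartheta V\leq0,
$$
respectively. For the last term, \eqref{eq:region} gives
$$
2\vartheta V/S\leq2aqz/S\leq0.3a\leq0.2(\tfrac32-t)\leq\tfrac12-\mu.
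$$
Therefore $\LL V/S\leq\frac75(1-r)az/S+\varepsilon$. The second
assertion now follows from \eqref{eq:az}, \eqref{eq:square}, and the
identity $-\LL\log S=\LL V/S+t(DV)^2/S^2$.
\end{proof}

\subsection{The signs at an admissible point}

What remains of the computation is contained in the next statement,
proved in Section~\ref{sec:cubics}.

\begin{proposition}[Three cubic inequalities]\label{prop:cubics}
For $0<t\leq3/2$ and $v=1/(t+2)$,
\begin{align}
0.15-0.32v+\tfrac49(v^2+v^3)-\tfrac17v(7v-2)&>0.035,\label{eq:c1}\\
m(v)-\tfrac15v(7v-2)&>0.046,\label{eq:c2}\\
c(v)+\tfrac3{10}v(7v-2)&<\frac{27}{20t}.\label{eq:c3}
\end{align}
\end{proposition}

\begin{lemma}[Strict signs]\label{lem:strict}
At an admissible point, $\mu'<\tau$ and $\mu''<0$.
\end{lemma}

\begin{proof}
Suppose that $d=0$. Then \eqref{eq:split}, the two preceding lemmas,
$\nu/2<0.035$, and \eqref{eq:c1} give $D\Theta>0$, contrary to
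\eqref{eq:derivatives}. Thus $d>0$.

Next, $\frac12\LL\log N<0.04$ by \eqref{eq:N}. Adding the estimates for
the four terms of \eqref{eq:split}, we obtain
$$
\LL\Theta\geq\Bigl\{m(v)-\frac15v(7v-2)-0.046\Bigr\}
+d\Bigl\{\frac{27}{20t}-c(v)-\frac3{10}v(7v-2)\Bigr\}>0.
$$
Since $\Theta_\mu>0$, equation \eqref{eq:derivatives} gives $\mu''<0$.
\end{proof}

\begin{lemma}[The starting point]\label{lem:start}
We have $1/4<\mu'(3/2)<1/3$, so $3/2$ is admissible.
\end{lemma}

\begin{proof}
At $t=3/2$ we have $x=2\pi$, $a=0$, and $q=1/2$. As $V=1-S$ vanishes
identically for $a=0$, the equation $D\Theta=0$ reads
$$
(1-r)\psi(1/2)-r\psi(1)+p\log\pi-\nu/2+rV_a=0.
$$
With $\psi(1)=-\gamma$ and $\psi(1/2)=-\gamma-2\log2$, this becomes
$$
p=\frac{2\log2+\nu-V_a}{2\gamma+2\log(2\pi)+V_a}.
$$
Here $0<\nu<0.07$ by \eqref{eq:N}, and $0\leq V_a\leq1/(2\pi^2)<0.06$
by Proposition~\ref{prop:V}. The numerator lies between $1.32$ and
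$1.46$, and the denominator between $4.8$ and $5$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The root.}
Lemma~\ref{lem:root} shows that $\beta(\alpha)=-\mu(\alpha+1)$ is the
only solution, that it is analytic for all $\alpha>-1$, and that
$\beta(1/2)=-1/2$.

\emph{The second derivative.}
The admissible points form an interval that contains $3/2$ and is
closed in $(0,3/2]$. Suppose that it has a least element $t_0>0$. By
Lemma~\ref{lem:strict} and continuity, $\mu'<\tau$ and $\mu''<0$ on
$[t_1,3/2]$ for some $t_1\in(0,t_0)$. On that interval
$\mu'\geq\mu'(3/2)>1/4$, so $t_1$ is admissible, a contradiction. Hence
every $t\in(0,3/2]$ is admissible, and Lemma~\ref{lem:strict} gives
$\beta''(\alpha)=-\mu''(\alpha+1)>0$ for $-1<\alpha\leq1/2$.

\emph{The closed interval.}
Since $|\beta(\alpha)|<\alpha+1$, the value $\beta(-1)=0$ makes $\beta$
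continuous. Its derivative increases strictly in the interior, so
$\beta$ is strictly convex on $[-1,1/2]$ by the mean value theorem.
\end{proof}

\section{Bounds for the Bessel zero}\label{sec:zero}

In this section $0<t\leq3/2$. Watson's formula
(\cite[\S15.6]{Watson}, \cite[(10.21.17)]{DLMF}) states that, for fixed
$\varphi$, any positive zero $\zeta$ of
$J_\alpha\cos\varphi+Y_\alpha\sin\varphi$ satisfies
\begin{equation}\label{eq:watson}
\frac{\partial\zeta}{\partial\alpha}=F(\alpha,\zeta)
:=2\zeta\int_0^\infty K_0(2\zeta\sinh s)e^{-2\alpha s}\,ds>0.
\end{equation}
To use it, regard $s$ as a function of $Z>0$ and $x$ through
$\sinh s=Z/(2x)$, and put
$$
\sigma=\sinh s,\qquad h=\tanh s,\qquad
f=\frac{e^{-2\alpha s}}{\cosh s},\qquad \eta=2\alpha+h.
$$
Then $0<h<s<\sigma$ and $|\eta|<2$. Writing
$\langle\phi\rangle=\int_0^\infty K_0(Z)\phi\,dZ$, we have
$x'=F(\alpha,x)=\langle f\rangle$, and the moments of $K_0$
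\cite[(10.43.19)]{DLMF} give
$$
\langle1\rangle=\frac\pi2,\qquad \langle\sigma\rangle=\frac1{2x},\qquad
\langle\sigma^2\rangle=\frac\pi{8x^2}.
$$
The derivatives with respect to $t$ at fixed $Z$ are
\begin{equation}\label{eq:rules}
s'=-kh,\quad h'=-kh(1-h^2),\quad f'=f(kh\eta-2s),\quad \eta'=2+h'.
\end{equation}
The exponential decay of $K_0$ justifies differentiation inside
$\langle\cdot\rangle$.

\subsection{Position and slope}

\begin{proposition}\label{prop:zero}
The bounds \eqref{eq:zero} hold. Also $x>3.83$ and
$xv\geq1.635+0.56v$.
\end{proposition}

\begin{proof}
By \eqref{eq:signs} and the monotonicity of zeros in the order,
$$
x>j_{\alpha+2,1}>j_{1,1}=3.8317\ldots,
$$
whence $z<0.28$. Since $f\leq e^{2s}/\cosh s\leq1+2\sigma+2\sigma^2$,
$$
x'\leq\frac\pi2+\frac1x+\frac\pi{4x^2}<1.9<\frac x2.
$$
Thus $0<k<1/2$, and $x''=\langle f(kh\eta-2s)\rangle<0$.

Concavity and $x(3/2)=2\pi$ give $x\geq3.83+1.635t$. Equivalently,
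$xv\geq1.635+0.56v$. This is at least $1.795$, so $z\leq\frac54v^2$.
Concavity also gives $tx'\leq x-3.83$, and hence
$tk\leq1-3.83/(2\pi)<2/5$.

Finally, $(1/k)'=1-xx''/(x')^2>1$. As $1/k>2$ near $t=0$, we get
$1/k\geq t+2$. At $t=3/2$ we have $f=1-h\geq1-\sigma$, so
$k\geq1/4-1/(8\pi^2)>1/4.22$ there. Therefore $1/k\leq t+2.72$, and
$$
k\geq v-\frac{0.72v^2}{1+0.72v}\geq v-\frac35v^2,
$$
since $v\geq2/7$.
\end{proof}

\begin{proposition}\label{prop:psi}
The bounds \eqref{eq:psi} hold.
\end{proposition}

\begin{proof}
Binet's formula \cite[(5.9.13)]{DLMF} can be written
$$
\psi(y)=\log y-\frac1{2y}-\int_0^\infty b(u)e^{-yu}\,du,\qquad
b(u)=\sum_{n=1}^\infty\frac{2u}{u^2+4\pi^2n^2}.
$$
Clearly $\max\{0,u/12-u^3/720\}<b(u)<u/12$. Taking $y=1+t/2=1/(2v)$ in
this formula and its derivatives gives the bounds for $P'$ and $P''$,
and also
$$
P\leq-\log(2v)-v-\tfrac13v^2+\tfrac2{15}v^4\leq-\log(2v)-v-0.3v^2.
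$$
Since $\log1.795>0.584$ and $\log1.915>0.648$, concavity shows that
$\log(1.635+0.56v)\geq0.498+0.3v$ on $[2/7,1/2]$. By
Proposition~\ref{prop:zero},
$$
L\geq0.498+1.3v+0.3v^2=0.45+1.54v+0.3(v-0.4)^2.
$$
This proves the bound for $L$.
\end{proof}

\subsection{The factor $N$}

\begin{proposition}\label{prop:N}
The bounds \eqref{eq:N} hold.
\end{proposition}

\begin{proof}
Let $\zeta(\alpha,\varphi)$ be the zero in \eqref{eq:watson} that
equals $x$ at $\varphi=0$. The Wronskian
$J_\alpha Y_\alpha'-J_\alpha'Y_\alpha=2/(\pi x)$ gives
$\partial_\varphi\zeta=-Y_\alpha(x)/J_\alpha'(x)=N$ at $\varphi=0$.
Differentiating \eqref{eq:watson} in $\varphi$, we obtain
$$
\nu=F_x(\alpha,x)=x^{-1}\langle fh\eta\rangle.
$$
This is positive at $t=3/2$, where $\eta>0$. If $\alpha\geq0$, then
$f\leq1$. If $\alpha<0<\eta$, then $\alpha>-1/2$, so $f\leq1+h<2$ and
$\eta<1$. Thus $f\eta\leq2$ in every case, and $\nu\leq x^{-2}<0.07$.

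Now differentiate $\nu$ using \eqref{eq:rules}, and discard the
negative summand $h'$ of $\eta'$. The result is
$$
\tfrac7{10}\nu+\tfrac t2\nu'\leq x^{-1}\langle fhR\rangle,\qquad
R=t+\eta\{\tfrac7{10}-ts-\tfrac12tk(2-h^2-h\eta)\}.
$$
If $\eta\geq0$, then $2-h^2-h\eta\geq-h$, so the brace is at most
$7/10$. If $\eta<0$, then $t<1$ and $tk<1/3$, while
$2-h^2-h\eta\leq4$. The brace is then at least $-ts$, and
$R\leq t+2|\alpha|ts\leq t+s/2$, because $|\alpha|t\leq1/4$. In both
cases,
$$
R\leq t+\tfrac75\max\{\alpha,0\}+\tfrac7{10}\sigma.
$$
For $\alpha\geq0$ we have $fh\leq\sigma$ and $7\alpha/5\leq t/2$. For
$\alpha<0$, the identity $e^s=(1+h)\cosh s$ and Bernoulli's inequality
give
$$
fh\leq\sigma(1+h)^{2|\alpha|}\leq\sigma(1+3|\alpha|h),
$$
whence $fhR\leq t\sigma+(\frac34+\frac{14}5)\sigma^2$. So
$fhR\leq\frac32t\sigma+3.6\sigma^2$ for every $\alpha$, and
$$
\tfrac7{10}\nu+\tfrac t2\nu'
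\leq\frac{3t}{4x^2}+\frac{3.6\pi}{8x^3}
\leq\frac{3(t+1/2)}{4x^2}
\leq\frac{15}{64}\,\frac{t+1/2}{(t+2)^2}\leq\frac5{128}<0.04.
$$
Here we used $x>3.83$, $z\leq\frac54v^2$, and $(t+2)^2\geq6t+3$.
\end{proof}

\section{Derivatives of the Lommel factor}\label{sec:lommel}

\begin{proposition}\label{prop:V}
For independent $a\geq0$ and $q,z>0$, the function $V=1-S$ satisfies
\begin{gather*}
0\leq V\leq aqz,\quad 0\leq\vartheta V\leq aqz,\quad
0\leq V_a\leq qz,\quad 0\leq V_q\leq az,\\
V_{aa}\leq0,\quad V_{qq}\leq0,\quad
\vartheta V_a\leq V_a,\quad \vartheta^2V\leq\vartheta V,\\
V_{aq}\geq z\{1-4z(a+\tfrac12)(q+\tfrac12)\},\qquad
V_q-\kappa\,\vartheta V_q\leq az\quad(0\leq\kappa\leq2).
\end{gather*}
\end{proposition}

\begin{proof}
By continuity we may assume $a>0$. Let $\xi$ be the product of a
uniform variable on $(0,1)$ and an independent gamma variable of shape
one, so that $\E\xi=1/2$. If $\phi$ has a bounded continuous
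derivative, then
$$
\frac\partial{\partial a}\E\phi(A)
=\E\int_0^\infty\{\phi(A+u)-\phi(A)\}\frac{e^{-u}}u\,du
=\E\phi'(A+\xi).
$$
The first equality is the familiar formula for the generator of the
gamma process: increasing the shape by $\delta$ adds an independent
variable of density $u^{\delta-1}e^{-u}/\Gamma(\delta)$, and
$\delta\,\Gamma(\delta)\to1$ as $\delta\downarrow0$. The second is the
fundamental theorem of calculus.

By \eqref{eq:S}, $V=\E g(zAB)$ with $g(y)=y/(1+y)$. Put
$$
g_1(y)=(yg'(y))'=\frac{1-y}{(1+y)^3},
$$
and let $A_1=A+\xi$ and $B_1=B+\tilde\xi$, where $\tilde\xi$ is a copy
of $\xi$ and all four summands are independent. Then
\begin{align*}
V_a&=z\E[Bg'(zA_1B)],& V_q&=z\E[Ag'(zAB_1)],\\
\vartheta V&=z\E[ABg'(zAB)],& V_{aq}&=z\E\,g_1(zA_1B_1).
\end{align*}
Applying $\vartheta$ to any of the first three expressions replaces
$g'$ by $g_1$. Likewise, $V_{aa}$ and $V_{qq}$ are averages of positive
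multiples of $g''<0$. All the assertions now follow from $\E A=a$,
$\E B=q$, and the following inequalities, valid for $y\geq0$ and
$0\leq\kappa\leq2$:
\begin{gather*}
0\leq g\leq y,\qquad 0<g'\leq1,\qquad 1-4y\leq g_1\leq g',\\
g'-\kappa g_1\leq\frac{1+3y}{(1+y)^3}\leq1.\qedhere
\end{gather*}
\end{proof}

\section{The three cubic inequalities}\label{sec:cubics}

\begin{proof}[Proof of Proposition~\ref{prop:cubics}]
The left side of \eqref{eq:c1} is
$0.15-\frac6{175}v-(\frac59v^2-\frac49v^3)$. It decreases on $[0,1/2]$,
and its value at $1/2$ exceeds $0.049$.

For \eqref{eq:c2}, the difference of the two sides is
$$
0.164+0.052v-\tfrac{124}{45}v^2+\tfrac{188}{45}v^3
\geq0.164-0.72v+0.82v^2,
$$
since $v^3\geq\frac67v^2-\frac9{49}v$. The quadratic has negative
discriminant, so it is positive.

The left side of \eqref{eq:c3} is the convex function
$0.63-1.644v+\frac{43}6v^2+\frac83v^3$. Its values at $2/7$ and $1/2$
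are less than $0.81$ and $1.94$, so it lies below the line $7.35v-1.2$
on $[2/7,1/2]$. This line is the tangent at $v=2/7$ to the convex
function $27v/\{20(1-2v)\}=27/(20t)$.
\end{proof}

\end{document}
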